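\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EXA}[THM]{Example}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\ro}{\varrho}

\title{On the transience and speed of once-reinforced\\
biased random walk on trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collevecchio, Holmes and Kious located the transition between recurrence and
transience for once-reinforced biased random walk on Galton-Watson trees. They
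also showed that the transient walk has positive speed if the reinforcement is
attractive and the tree has no leaves. We give a short, self-contained proof of
their theorem. It rests on the fact that the first excursion of the walk visits
on average at most one vertex per generation, whether or not the walk is
transient. The same proof gives recurrence at the critical point and positive
speed for repulsive reinforcement.
\end{abstract}

\section{Introduction}

In the once-reinforced random walk of Davis \cite{Dav90}, the weight of an edge
changes at its first crossing and never again. Durrett, Kesten and Limic
\cite{DKL02} proved that on regular trees this walk is transient with positive
speed. Transience was extended to supercritical Galton-Watson trees by Dai
\cite{Dai05} and by Collevecchio \cite{Co06}.

Collevecchio, Holmes and Kious \cite{CHK} added a bias, so that unvisited and
visited children have arbitrary weights $u_0$ and $u_1$ relative to the parent.
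Their main theorem is a criterion for transience and positive speed. Its proof
couples the walk, through exponential clocks, to auxiliary walks on subtrees, and
builds from these a supercritical branching process as in \cite{Co06}. For the
speed it also needs monotonicity in the initial weights, a lemma of Pemantle
\cite{Pem88} on regularly growing subtrees, and a large deviation estimate for an
inhomogeneous branching process. Collevecchio, Kious and Sidoravicius \cite{CKS}
later extended the transience criterion to general trees by means of a correlated
percolation. They do not treat the speed.

Here we prove the main theorem of \cite{CHK}, in the stronger form of Theorem
\ref{thm:main}, with no coupling and no auxiliary branching process or
percolation. We take for granted only textbook facts about martingales and the
strong law of large numbers.

There are two main ingredients. Let $z_n$ be the expected number of vertices of
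generation $n$ visited during the first excursion. The first ingredient is the
inequality $z_n\le1$, valid for all parameters (Lemma \ref{lem:one}). Comparing it
with the gambler's ruin formula gives transience. The second is that a transient
walk may escape through one child of a vertex without ever seeing another
(Corollary \ref{cor:step}). This strict loss gives recurrence up to and including
the critical point. It also bounds the backtracking of the walk by a geometric
series when $u_1\ge1$, which is the hardest case for the speed in \cite{CHK}.

Several of the ideas come from earlier work. Lemma \ref{lem:one} adapts a
disjointness argument of A\"id\'ekon \cite[Lemma 2.1]{Aid08}, who applies it to
walks in random environment that are already known to be transient. We run it up to
a finite level, so that it can be used to prove transience. The ruin
probabilities, and the remark that they are exact for a recurrent walk, are in
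\cite{Co06,CHK}. Weighting steps by inverse edge weights to obtain a martingale
goes back to \cite{Dav90}, and an iteration along a ray comparable to that of
Section \ref{sec:out} appears in \cite[Lemma 2.2]{Aid08}. Regeneration followed by
Fatou's lemma is the usual route to the speed; see
\cite{LPP96,DKL02,Aid08,CS09,CHK}. Section \ref{sec:in} is the argument of
\cite{CHK} for $u_1<1$, applied to edges instead of vertices.

\subsection{The model}

Vertices are labelled by finite words of positive integers. The root $\ro$ is the
empty word, $xi$ is the $i$-th child of $x$, $x^{-1}$ is the parent of $x$, and the
length $|x|$ is the level of $x$. Let $\partial(x)$, for $x$ a word, be
i.i.d.~non-negative integers with mean $d\in(1,\infty)$. The Galton-Watson tree
$\G$ contains $\ro$, and contains $xi$ exactly when $x\in\G$ and $i\le\partial(x)$.
We attach to $\ro$ a parent $\ro^{-1}$ at level $-1$. Write $G_\infty$ for the event
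that $\G$ is infinite. We say that $\G$ has \emph{no leaves} if $\partial(\ro)\ge1$
almost surely.

Fix $u_0,u_1>0$. Given $\G$, the walk $\X=(X_t)_{t\ge0}$ starts at $\ro^{-1}$, from
where it always moves to $\ro$. From any other vertex it moves to a neighbour
chosen with probability proportional to the weights
\[
1\ \text{ for the parent},\qquad
u_0\ \text{ for an unvisited child},\qquad
u_1\ \text{ for a visited child}.
\]
This is the MAD (``maximum acts differently'') walk of \cite{CHK}. We write $\P$
for the joint law of $(\G,\X)$. The walk is \emph{recurrent} if it visits $\ro^{-1}$
infinitely often, and \emph{transient} otherwise.

\begin{EXA}\label{exa}
A walk with bias $\alpha>0$ and reinforcement $\beta\ge0$ has
$u_0=\alpha/(1+\beta)$. The multiplicative rule of \cite{CHK} has $u_1=\alpha$, and
the additive rule has $u_1=(\alpha+\beta)/(1+\beta)$. The condition in part $(1)$
below then reads $d\alpha>1+\beta-\alpha\beta$ and $d\alpha>1$, respectively.
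\end{EXA}

\begin{THM}\label{thm:main}
Let $u_0,u_1>0$ and $d>1$. The following hold $\P$-almost surely on $G_\infty$.
\begin{itemize}
\item[$(1)$] The walk is transient when $du_0>1-u_1+u_0$.
\item[$(2)$] The walk is recurrent when $du_0\le 1-u_1+u_0$.
\item[$(3)$] In case $(1)$, if $\G$ has no leaves or if $u_1<1$, then $|X_t|/t$
converges to a deterministic constant $v>0$.
\end{itemize}
\end{THM}

\begin{REM}
The main theorem of \cite{CHK} consists of $(1)$, of $(2)$ with strict inequality,
and of $(3)$ for trees with no leaves and $u_1\ge u_0$. The critical case and the
case $u_1<u_0$ are left open in the remarks that follow it, and we know of no
earlier proof of either in this generality. The separate result of \cite{CHK} on
monotonicity of the speed on regular trees is not considered here.
\end{REM}

\begin{REM}
Some hypothesis is needed in $(3)$. On a tree with leaves the speed vanishes when
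$u_0=u_1$ is large \cite{LPP96}.
\end{REM}

Sections \ref{sec:exc} and \ref{sec:ruin} contain the two ingredients. Parts $(1)$
and $(2)$ are deduced in Section \ref{sec:crit}, and part $(3)$ in Section
\ref{sec:speed}.

\section{Proof of Theorem \ref{thm:main}}

Let $\F_t=\sigma(X_0,\dots,X_t)$. This records the trajectory only, and not the
tree. With $\inf\varnothing=\infty$, put
\[
T(x)=\inf\{t\ge1:X_t=x\},\qquad T_n=\inf\{t:|X_t|=n\},\qquad R=T(\ro^{-1}),
\]
\[
\gamma=\P(R=\infty),\qquad p(x)=\P(T(x)<R),\qquad z_n=\sum_{|x|=n}p(x).
\]
Sums over $x$ run over all words, with $T(x)=\infty$ if $x\notin\G$. Note that
$z_0=1$.

On a fixed tree, the probability of stepping from a given vertex to a given
neighbour is bounded away from zero, uniformly in the past. So almost surely
either every vertex is visited infinitely often, or $|X_t|\to\infty$. Up to null
sets, therefore,
\begin{equation}\label{eq:dich}
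\{R=\infty\}\subset\{\X\text{ is transient}\}\subset G_\infty
=\{T_n<\infty\text{ for all }n\}.
\end{equation}

\subsection{The first excursion}\label{sec:exc}

The walk starts afresh at each new vertex, in the following sense.

\begin{LEM}\label{lem:fresh}
Let $x$ be a word. Consider the subtree of $\G$ rooted at $x$, together with the
walk from time $T(x)$ until its next visit to $x^{-1}$. Rename each $xw$ as $w$,
and $x^{-1}$ as $\ro^{-1}$. Given $\F_{T(x)}$, on $\{T(x)<\infty\}$, this pair has
the law of $(\G,(X_t)_{1\le t\le R})$.
\end{LEM}

\begin{proof}
Take a trajectory that ends with its first visit to $x$. Its probability given the
tree does not involve the variables $\partial(xw)$, where $w$ is any word,
possibly empty. Conditioning on the trajectory thus leaves their joint law
unchanged. No strict descendant of $x$ has been visited, so until it hits $x^{-1}$
the walk obeys the same rule as a walk entering $\ro$ for the first time.
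\end{proof}

\begin{LEM}\label{lem:one}
For every $n\ge0$ we have $\gamma\le z_n\le1$.
\end{LEM}

\begin{proof}
By \eqref{eq:dich}, on $\{R=\infty\}$ level $n$ is reached before time $R$. This
gives the lower bound.

For the upper bound let $q_h=\P(T_h<R)$, which is positive and non-increasing in
$h$. Fix $h\ge1$. For $|x|=n$, let $A_x$ be the event that $T(x)<R\wedge T_{n+h}$
and that after $T(x)$ the walk reaches level $n+h$ before $x^{-1}$. On $A_x$ we
have $T_{n+h}<R$, and $X_{T_{n+h}}$ is a descendant of $x$. The $A_x$ are therefore
disjoint subsets of $\{T_{n+h}<R\}$, and Lemma \ref{lem:fresh} gives
\[
q_h\sum_{|x|=n}\P\big(T(x)<R\wedge T_{n+h}\big)=\sum_{|x|=n}\P(A_x)
\le q_{n+h}\le q_h .
\]
Divide by $q_h$ and let $h\to\infty$. Since $T_{n+h}\uparrow\infty$, monotone
convergence yields $z_n\le1$.
\end{proof}

\subsection{Ruin on paths}\label{sec:ruin}

For $u>0$ put $s_n=1+u_1+\dots+u_1^n$ and
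\[
r_n(u)=\frac{s_n}{s_n+1/u},\qquad r(u)=\frac{u}{u+(1-u_1)^+}.
\]
Since $1/s_n\downarrow(1-u_1)^+$, we have $0<r_n(u)\uparrow r(u)\le1$.

\begin{LEM}\label{lem:ruin}
Fix $\G$, a vertex $x$ at level $n\ge0$ and a child $y\in\G$ of $x$. Let $\bP$ be
the law of the future of the walk, given a past that ends at $x$ and leaves $y$
with weight $u\in\{u_0,u_1\}$. Let $A$ be the event that the walk hits $y$ before
$\ro^{-1}$, and $B$ the event that it ever hits $\{x^{-1},y\}$. Then
\[
\bP(A)\le r_n(u)\,\bP(B),
\]
with equality if the walk hits $\ro^{-1}$ $\bP$-almost surely.
\end{LEM}

\begin{proof}
Let $\ro^{-1}=x_{-1},x_0,\dots,x_n=x$ be the path to $x$. Define $f$ by
\[
f(\ro^{-1})=0,\qquad f(x_k)-f(x_{k-1})=u_1^{\,n-k}\quad(0\le k\le n),\qquad
f(y)-f(x)=1/u,
\]
and let $f$ take equal values at the two ends of every other edge of $\G$. All the
$x_k$ have been visited. The weighted sum of the increments of $f$ out of $x_k$ is
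therefore $-u_1^{n-k}+u_1\cdot u_1^{n-k-1}=0$ for $0\le k<n$. Out of $x$ it is
$-1+u\cdot u^{-1}=0$, until $y$ is hit. Hence $f(X_t)$, stopped on hitting
$\{\ro^{-1},y\}$, is a bounded non-negative martingale started from $f(x)=s_n$. Its
limit equals $s_n+1/u$ on $A$, and $s_n$ on $B^c$. Thus
\[
s_n\ge(s_n+1/u)\,\bP(A)+s_n\,\bP(B^c),
\]
which is the claim. If $\ro^{-1}$ is hit almost surely, then $\bP(B^c)=0$ and the
limit vanishes off $A$, so equality holds.
\end{proof}

To average this over the tree, define
\[
a_i=\P\big(\partial(\ro)\ge i,\ R\wedge T(\ro i)<\infty\big),\qquad
a=\sum_{i\ge1}a_i .
\]

\begin{COR}\label{cor:step}
For $|x|=n\ge0$ and $i\ge1$,
\begin{equation}\label{eq:step}
p(xi)\le a_i\,r_n(u_0)\,p(x),\qquad\text{and hence}\qquad
z_{n+1}\le a\,r_n(u_0)\,z_n .
\end{equation}
If $\gamma=0$, these are equalities and $a=d$. If $\gamma>0$, then $a_1<1$ and
$a<d$.
\end{COR}

\begin{proof}
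On $\{T(x)<R,\ \partial(x)\ge i\}$, apply Lemma \ref{lem:ruin} at time $T(x)$ to
the unvisited child $y=xi$, and take expectations. By Lemma \ref{lem:fresh}, the
event $\{\partial(x)\ge i\}\cap B$ has probability $a_i$ given $\F_{T(x)}$. This
proves \eqref{eq:step}, with equality when $\gamma=0$.

Clearly $a_i\le\P(\partial(\ro)\ge i)$, with equality when $\gamma=0$, and these
upper bounds sum to $d$. Suppose that $\gamma>0$. With probability
$\gamma\,\P(X_2=\ro2)$, the walk steps straight to the second child of the root
and never returns to $\ro$. This probability is positive because $d>1$. On this
event $R=T(\ro1)=\infty$, so $a_1<\P(\partial(\ro)\ge1)$.
\end{proof}

\subsection{Transience and recurrence}\label{sec:crit}

\begin{PRP}\label{prp:crit}
We have $\gamma>0$ if and only if $du_0>1-u_1+u_0$.
\end{PRP}

\begin{proof}
The inequality is equivalent to $d\,r(u_0)>1$. Indeed, for $u_1<1$ this is the
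definition of $r$, and for $u_1\ge1$ both inequalities hold.

If $\gamma=0$, then $z_{n+1}/z_n=d\,r_n(u_0)\to d\,r(u_0)$. Since $z_n\le1$, it
follows that $d\,r(u_0)\le1$.

If $\gamma>0$, then $\gamma\le z_n\le(a\,r(u_0))^n$ for all $n$. It follows that
$1\le a\,r(u_0)<d\,r(u_0)$.
\end{proof}

Call $n\ge0$ a \emph{regeneration level} if $T_n<\infty$ and $|X_t|\ge n$ for all
$t\ge T_n$. The vertex $X_{T_n}$ is new, so Lemma \ref{lem:fresh} gives
\begin{equation}\label{eq:reg}
\P(n\text{ is a regeneration level}\mid\F_{T_n})=\gamma
\quad\text{on }\{T_n<\infty\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}$(1)$]
Here $\gamma>0$. Let $H_k$ be the event that there is a regeneration level $n\ge k$.
By \eqref{eq:dich} and \eqref{eq:reg}, on $G_\infty$ we have
$\P(H_k\mid\F_t)\ge\gamma$ at the infinitely many times $t=T_n$, $n\ge k$. By
L\'evy's zero-one law, $\P(H_k\mid\F_t)$ converges to the indicator of $H_k$. So,
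almost surely on $G_\infty$, every $H_k$ occurs and there are infinitely many
regeneration levels. In particular the walk is transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(2)$]
Here $\gamma=0$, so on almost every tree $R<\infty$ almost surely. Fix such a tree,
and a finite trajectory whose last step is $\ro^{-1}\to\ro$. Erase from it all the
detours $\ro\to\ro^{-1}\to\ro$. The shortened trajectory has positive probability
and contains no return to $\ro^{-1}$, so it is almost surely followed by one. The
two trajectories have the same endpoint and the same set of visited vertices, so
they induce the same law for the future. Thus every visit to $\ro^{-1}$ is almost
surely followed by another.
\end{proof}

\subsection{Positive speed in the transient regime}\label{sec:speed}

From now on $\gamma>0$.

\subsubsection{Existence of the speed}

\begin{PRP}\label{prp:lln}
There is a constant $v\in[0,1]$ such that $|X_t|/t\to v$ almost surely on
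$G_\infty$.
\end{PRP}

\begin{proof}
Let $\ell_1<\ell_2<\cdots$ be the regeneration levels, and $\tau_k=T_{\ell_k}$. We
have seen that there are infinitely many on $G_\infty$, and by \eqref{eq:dich} there
are none off $G_\infty$. If $n$ is a regeneration level, the trajectory up to $T_n$
determines which lower levels are regeneration levels. So $\{\ell_k=n\}$ is the
intersection of an event in $\F_{T_n}$ with the event that $n$ is a regeneration
level. Apply Lemma \ref{lem:fresh} at $X_{T_n}$ and sum over $n$. Under
$\P(\,\cdot\mid G_\infty)$, the process $(|X_{\tau_k+t}|-\ell_k)_{t\ge0}$ is then
independent of $(X_t)_{t\le\tau_k}$, and has the law of $(|X_{1+t}|)_{t\ge0}$ given
$R=\infty$. Hence the pairs $(\ell_{k+1}-\ell_k,\tau_{k+1}-\tau_k)$, $k\ge1$, are
i.i.d. By the strong law, $\ell_k/k\to L$ and $\tau_k/k\to D$ for some constants
$1\le L\le D\le\infty$.

The regeneration levels thus have density $1/L$. Given $G_\infty$, each $n$ is a
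regeneration level with probability $\gamma\,\P(T_n<\infty)/\P(G_\infty)\ge\gamma$.
Bounded convergence gives $1/L\ge\gamma$, so $L$ is finite. Finally
$\ell_k\le|X_t|<\ell_{k+1}$ for $\tau_k\le t<\tau_{k+1}$, whence $|X_t|/t\to L/D$.
\end{proof}

To show that $v>0$ we count backward steps. Let $U(x)$ be the number of steps from
$x$ to $x^{-1}$ up to time $R$.

\subsubsection{Outward bias: the case $u_1\ge1$}\label{sec:out}

\begin{LEM}\label{lem:out}
If $u_1\ge1$ and $\G$ has no leaves, then for every word $x$,
\[
\E[U(x)]\le\frac{a_1}{u_0(1-a_1)}\,p(x).
\]
\end{LEM}

\begin{proof}
Fix $m$ and consider only the first $R\wedge m$ steps of the walk. Let $U_m(x)$ be
the number of them that go from $x$ to $x^{-1}$. Put $y=x1$, which belongs to $\G$
whenever $x$ does. Given the tree and the past, the probability of a step
$x\to x^{-1}$ equals the probability of a step $x\to y$ divided by the current weight
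of $y$. This weight is $u_0$ for the first step $x\to y$ and $u_1$ for the later
ones. Let $N$ be the number of the later ones. Summing over time gives
\[
\E[U_m(x)]=\frac{\P(T(y)\le R\wedge m)}{u_0}+\frac{\E[N]}{u_1}.
\]
Between two steps $x\to y$ there is a step $y\to x$, so $N\le U_m(y)$. As $u_1\ge1$,
\[
\E[U_m(x)]\le\frac{p(x1)}{u_0}+\E[U_m(x1)].
\]
Iterate this along the ray $x,x1,x11,\dots$, on which $U_m$ vanishes beyond level
$m$. By Corollary \ref{cor:step}, each step along the ray multiplies $p$ by at most
$a_1<1$. Hence $\E[U_m(x)]\le u_0^{-1}p(x)\sum_{k\ge1}a_1^k$. Now let $m\to\infty$.
\end{proof}

\subsubsection{Inward bias: the case $u_1<1$}\label{sec:in}

\begin{LEM}\label{lem:in}
If $u_1<1$, then $\E[U(x)]\le p(x)/(1-u_1)$ for every word $x$.
\end{LEM}

\begin{proof}
Since $U(\ro)\le1=p(\ro)$, we may assume $|x|\ge1$. After each step $x\to x^{-1}$,
apply Lemma \ref{lem:ruin} to $x^{-1}$ and its visited child $x$. The conditional
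probability of coming back to $x$ before hitting $\ro^{-1}$ is at most $r(u_1)=u_1$.
Therefore $\P(U(x)\ge k)\le p(x)\,u_1^{k-1}$, and we sum over $k\ge1$.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}$(3)$]
By Lemma \ref{lem:out} or Lemma \ref{lem:in}, there is a constant $C<\infty$ with
$\E[U(x)]\le Cp(x)$ for all $x$. The time $T_n$ equals $n+1$ plus twice the number
of backward steps taken before it. Using $z_k\le1$ once more,
\[
\E\big[T_n\mathbf{1}_{\{R=\infty\}}\big]
\le n+1+2\sum_{k=0}^{n-1}\sum_{|x|=k}\E[U(x)]
\le n+1+2C\sum_{k=0}^{n-1}z_k\le n+1+2Cn .
\]
By Proposition \ref{prp:lln} and \eqref{eq:dich}, $T_n/n\to1/v\in[1,\infty]$ almost
surely on $\{R=\infty\}$. Fatou's lemma gives $\gamma/v\le1+2C$, that is,
$v\ge\gamma/(1+2C)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid08} E.~A\"id\'ekon.
Transient random walks in random environment on a Galton-Watson tree.
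\emph{Probab. Theory Related Fields} \textbf{142} (2008), 525--559.

\bibitem{Co06} A.~Collevecchio.
On the transience of processes defined on Galton-Watson trees.
\emph{Ann. Probab.} \textbf{34} (2006), 870--878.

\bibitem{CHK} A.~Collevecchio, M.~Holmes and D.~Kious.
On the speed of once-reinforced biased random walk on trees.
\emph{Electron. J. Probab.} \textbf{23} (2018), no.~86, 1--32. arXiv:1702.01982.

\bibitem{CKS} A.~Collevecchio, D.~Kious and V.~Sidoravicius.
The branching-ruin number and the critical parameter of once-reinforced random walk
on trees.
\emph{Comm. Pure Appl. Math.} \textbf{73} (2020), 210--236.

\bibitem{CS09} A.~Collevecchio and T.~Schmitz.
Bounds on the speed and on regeneration times for certain processes on regular trees.
arXiv:0911.0305 (2009).

\bibitem{Dai05} J.~J.~Dai.
A once edge-reinforced random walk on a Galton-Watson tree is transient.
\emph{Statist. Probab. Lett.} \textbf{73} (2005), 115--124.

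\bibitem{Dav90} B.~Davis.
Reinforced random walk.
\emph{Probab. Theory Related Fields} \textbf{84} (1990), 203--229.

\bibitem{DKL02} R.~Durrett, H.~Kesten and V.~Limic.
Once edge-reinforced random walk on a tree.
\emph{Probab. Theory Related Fields} \textbf{122} (2002), 567--592.

\bibitem{LPP96} R.~Lyons, R.~Pemantle and Y.~Peres.
Biased random walks on Galton-Watson trees.
\emph{Probab. Theory Related Fields} \textbf{106} (1996), 249--264.

\bibitem{Pem88} R.~Pemantle.
Phase transition in reinforced random walk and RWRE on trees.
\emph{Ann. Probab.} \textbf{16} (1988), 1229--1241.

\end{thebibliography}

\end{document}
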